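# A weak Asplund space with nonfragmentable dual

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct in ZFC a weak Asplund space whose dual is not weak\* fragmentable. If there is a Woodin cardinal, its dual is not in Stegall's class.

Following [Asp], a real Banach space $X$ is *weak Asplund* if every continuous convex function on an open convex subset of $X$ is Gâteaux differentiable at the points of a residual subset of its domain. Phelps [Ph1] singled out the description of these spaces as the central problem about them. The two standard candidates for such a description concern the weak\* topology of $X^*$.

A topological space is *fragmentable* if it carries a metric $\rho$ such that every nonempty subset has nonempty relatively open subsets of arbitrarily small $\rho$-diameter. It is in *Stegall's class* if every minimal usco from a Baire space into it is single-valued on a residual set. Here an *usco* is an upper semicontinuous map with nonempty compact values, and minimality refers to inclusion of graphs. Both properties pass to compact subspaces.

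**Fact 1** (see [Fab, Chapters 3 and 5]). *Fragmentable spaces are in Stegall's class. If $(X^*,w^*)$ is in Stegall's class, then $X$ is weak Asplund.*

The converses are known to fail consistently. Using the compact spaces of Kalenda [Kal1], Kenderov, Moors and Sciffer [KMS] found a nonfragmentable dual in Stegall's class. They assume that there is an uncountable set of reals into which every continuous map from a Baire metric space is somewhere locally constant. Kalenda [Kal2] found a weak Asplund space with dual outside Stegall's class, using Martin's axiom and a precipitous ideal. In [KK] both examples appear in one model. The ZFC example of [MS] has dense differentiability but is not weak Asplund. These results leave open whether the three classes can consistently coincide.

**Problem 1.** *Is there in ZFC a weak Asplund space whose dual is not weak\* fragmentable?*

**Problem 2.** *Is there in ZFC a weak Asplund space whose dual is not in Stegall's class?*

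We solve Problem 1. We do not solve Problem 2 in ZFC alone, but we show that a large cardinal implies outright that such a space exists. Recall that a compact space $K$ embeds in $(C(K)^*,w^*)$.

**Theorem 1.** *There is a first countable compact space $K$ of weight $\aleph_1$ such that $C(K)$ is weak Asplund and $K$ is not fragmentable.*

**Theorem 2.** *If there is a precipitous ideal on $\omega_1$, or if there is a Woodin cardinal, then the space $K$ constructed for Theorem 1 is not in Stegall's class.*

The plan comes from Zapletal's proof that a winning strategy in the cut and choose game yields semiproperness [Zap, Theorem 1]. He codes countable ordinals by $\aleph_1$ reals containing no perfect set. A strategy answering yes-or-no questions about the code must then stabilize, and this confines the ordinal to a countable set. For us a convex function takes the place of the strategy, and the ordinal marks the point of $K$ responsible for a failure of differentiability.

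We need a stronger property of the coding reals, and we choose them according to whether $\mathfrak b>\omega_1$ or $\mathfrak b=\omega_1$. As usual, $\mathfrak b$ is the least size of a subset of $\omega^\omega$ unbounded under eventual domination.

Several other ingredients are borrowed. Splitting points and examining the atoms of measures follows [Kal1] and [KMS]. The counting argument for $\mathfrak b>\omega_1$ is related to Taylor's proof that Martin's axiom excludes $\aleph_1$-dense ideals [Tay]. For $\mathfrak b=\omega_1$, the sets $H(\beta)$ and Claim 4 adapt Todorcevic's S-space construction [Tod1, Chapter 2].

**Proof of Theorem 1.** A *cylinder* is a basic clopen subset of $2^\omega$. We order $2^\omega$ lexicographically, and $\Delta(s,t)$ is the first place where $s$ and $t$ differ. The $k$-th *ring* of $s$ is the cylinder $\{t:\Delta(s,t)=k\}$.

**Definition.** A *splitting system* consists of distinct reals $a_\beta\in2^\omega$ and sets $H(\beta)\subset\beta$, for $\beta<\omega_1$, and cylinders $c_{\alpha\beta}\ni a_\alpha$, for $\alpha\in H(\beta)$. For each $\beta$ we require that

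1. every ring of $a_\beta$ contains $a_\alpha$ for only finitely many $\alpha\in H(\beta)$;
2. the cylinders $c_{\alpha\beta}$ are pairwise disjoint and omit $a_\beta$, so that each lies in one ring of $a_\beta$.

Given such a system, let $A=\{a_\beta:\beta<\omega_1\}$. Obtain $K$ from $2^\omega$ by replacing each $a_\beta$ with two points $\beta^0,\beta^1$, called *split points*. Let $q:K\to2^\omega$ be the projection, and write $\hat c=q^{-1}(c)$. Define $Z_\beta\subset K$ by recursion:

- $\beta^1\in Z_\beta$ and $\beta^0\notin Z_\beta$;
- $Z_\beta$ agrees with $Z_\alpha$ on $\hat c_{\alpha\beta}$, for each $\alpha\in H(\beta)$;
- any other point $v$ belongs to $Z_\beta$ exactly when $q(v)>a_\beta$.

Put $Z_\beta^1=Z_\beta$ and $Z^0_\beta=K\setminus Z_\beta$. Give $K$ the topology generated by these sets and the sets $\hat c$, for cylinders $c$. We identify $C(K)^*$ with the signed Radon measures on $K$.

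**Claim 1.** *(a) $K$ is compact, Hausdorff and zero-dimensional. The sets $\hat c$ with $t\in c$ form a base at $t\notin A$, and the sets $\hat c\cap Z^j_\beta$ with $a_\beta\in c$ form a base at $\beta^j$.*

*(b) If $\mu\in C(K)^*$ has no atoms at split points and its image under $q$ is zero, then $\mu=0$.*

*Proof.* Induction on $\beta$, using (1), shows that every $t\ne a_\beta$ lies in a cylinder $c$ such that $Z_\beta\cap\hat c$ is empty, or is $\hat c$, or is $Z_\alpha\cap\hat c$ where $\alpha<\beta$ and $t=a_\alpha$. This gives the local bases. Hence an ultrafilter on $K$ whose image converges to $t$ converges to a point over $t$. The generating sets are clopen and separate points, so (a) follows.

A clopen set $V$ is a finite Boolean combination of generators, so it divides only countably many fibers of $q$. Thus $q^{-1}(qV)\setminus V$ is a countable set of split points. In (b) we get $\mu(V)=\mu(q^{-1}(qV))=0$ for all clopen $V$, and so $\mu=0$. ∎

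We now choose the system. Fix injections $e_\beta:\beta\to\omega$, for $\beta<\omega_1$, such that
$$T_\gamma=\{e_\beta\restriction\gamma:\gamma\le\beta<\omega_1\}$$
is countable for every $\gamma<\omega_1$. These come from the usual construction of an Aronszajn tree [Kun, II.5]. In both cases below the reals will satisfy the following condition, which excludes perfect subsets of $A$:

$(*)$ For each $\gamma<\omega_1$ there are countably many closed subsets of $2^\omega$ whose union contains $a_\beta$ exactly when $\beta>\gamma$.

*Case A: $\mathfrak b>\omega_1$.* Identify $2^\omega$ with $\mathcal P(\omega\times\omega)$. For an injection $\sigma:\gamma\to\omega$ let
$$w(\sigma)=\{(\sigma(\xi),\sigma(\eta)):\xi\le\eta<\gamma\},\qquad C_\sigma=\{t:t\cap(\omega\times\operatorname{ran}\sigma)=w(\sigma)\}.$$
Put $a_\beta=w(e_\beta)$ and $H(\beta)=\emptyset$. Each $C_\sigma$ is closed. It contains $a_\beta$ exactly when $\sigma$ enumerates an initial segment of the wellordering $a_\beta$, that is, when $\sigma\subset e_\beta$. The sets $C_\sigma$ with $\sigma\in T_{\gamma+1}$ witness $(*)$.

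*Case B: $\mathfrak b=\omega_1$.* Fix an unbounded family of strictly increasing functions $g_\beta\in\omega^\omega$, for $\beta<\omega_1$, such that $\alpha<\beta$ implies $g_\alpha(n)<g_\beta(n)$ for all large $n$. Every uncountable subfamily is unbounded too. Let $a_\beta$ be the characteristic function of the range of $g_\beta$, and let
$$H(\beta)=\{\alpha<\beta:e_\beta(\alpha)\le g_\beta(\Delta(a_\alpha,a_\beta))\}.$$
Condition (1) holds because $e_\beta$ is injective. Choose the cylinders so small that (2) holds and also

3. every member of $c_{\alpha\beta}$ has more than $g_\beta(\Delta(a_\alpha,a_\beta))$ ones.

Here $(*)$ is witnessed by the closed sets
$$\{t:\text{for all }n\ge m,\ t\text{ has at most }n\text{ ones in }[0,g_\gamma(n)]\},\qquad m<\omega.$$

Below, an *ideal* is a proper $\sigma$-ideal on $\omega_1$ containing the singletons. For an ideal $I$, let $K(I)$ be the closed set of those $v\in K$ such that $\{\beta:\beta^0,\beta^1\in V\}\notin I$ for every neighborhood $V$ of $v$. Let
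$$E(I)=\{\beta:\beta^0,\beta^1\in K(I)\}.$$

**Claim 2.** *In both cases, $\omega_1\setminus E(I)\in I$ for every ideal $I$.*

*Proof.* Otherwise there are $j<2$, a cylinder $c$ and a set $S\notin I$ such that, for every $\beta\in S$,
$$a_\beta\in c\quad\text{and}\quad\{\alpha:\alpha^0,\alpha^1\in\hat c\cap Z_\beta^j\}\in I.$$
Let $P$ be the set of $t$ such that $\{\beta\in S:a_\beta\in d\}\notin I$ for every cylinder $d\ni t$. Then $P$ is a closed subset of $c$, and $\{\beta\in S:a_\beta\notin P\}\in I$. So $P$ is nonempty, and each cylinder meeting $P$ contains uncountably many $a_\beta\in P$ with $\beta\in S$.

It is enough to find $\beta\in S$ and $t_0,t_1\in P$ such that $t_0<a_\beta<t_1$ and neither $t_0$ nor $t_1$ lies in any $c_{\alpha\beta}$. Indeed, by (1) there is then a cylinder $d\ni t_j$ with $\hat d\subset\hat c\cap Z^j_\beta$, contrary to the choice of $S$.

In Case A, take any three of the points $a_\beta\in P$ with $\beta\in S$.

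In Case B, every cylinder $d$ meeting $P$ contains a point of $P$ with finitely many ones. Otherwise $P\cap d$ would be a compact family of infinite sets. Their increasing enumerations would be bounded, although they include uncountably many $g_\beta$.

Choose $t_0\in P$ with finitely many ones, all at places below some $k_0$. Since $P$ has no isolated points, there is $t_1\in P\setminus\{t_0\}$ with finitely many ones such that $k_1=\Delta(t_0,t_1)\ge k_0$. Take $l>k_1$ greater than the number of ones in $t_0$ and in $t_1$, and take $\beta\in S$ with $a_\beta\restriction l=t_0\restriction l$.

Then $t_0<a_\beta<t_1$, and both $t_0$ and $t_1$ lie in rings of $a_\beta$ of index at least $k_1$. The number $g_\beta(k_1)\ge k_1$ is the place of a one in $a_\beta$, and $a_\beta$ has no ones in $[k_1,l)$. Hence $g_\beta(k)\ge l$ for all $k\ge k_1$. By (3), no $c_{\alpha\beta}$ contains $t_0$ or $t_1$. ∎

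It follows that $K$ is not fragmentable. Given any metric $\rho$ on $K$, choose $\varepsilon>0$ such that $S=\{\beta:\rho(\beta^0,\beta^1)>\varepsilon\}$ is uncountable. Let $I$ consist of the sets having countable intersection with $S$. An open set meeting $K(I)$ contains both $\beta^0$ and $\beta^1$ for uncountably many $\beta\in S$. By Claim 2, all but countably many of these pairs lie in $K(I)$. So every nonempty relatively open subset of $K(I)$ has diameter greater than $\varepsilon$. In particular $K$ is not metrizable, and its weight is $\aleph_1$.

To show that $C(K)$ is weak Asplund we use the following standard properties of subdifferentials.

**Fact 2** (see [Ph2, Section 1]). *A continuous convex function $f$ on an open convex subset of a Banach space is locally Lipschitz. Its subdifferential $\partial f(x)$ is nonempty, and is a singleton exactly when $f$ is Gâteaux differentiable at $x$. For each vector $u$, the set of $x$ at which all members of $\partial f(x)$ agree on $u$ is residual.*

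Suppose that such a function $f$, with domain in $C(K)$, fails to be Gâteaux differentiable on a nonmeager set. Discard a meager set so that, at each remaining point $x$ of nondifferentiability, all members of $\partial f(x)$ have the same image under $q$. By Claim 1(b), two of them give different masses to some split point $v_x$. Define $\beta(x)$ by $q(v_x)=a_{\beta(x)}$.

The mass of a split point is determined by the measures of countably many clopen sets. So Fact 2 shows that $\{x:\beta(x)=\beta\}$ is meager for each $\beta$.

Choose $\mu_x\in\partial f(x)$ with $\mu_x(\{v_x\})\ne0$. There are a rational $r>0$ and a cylinder $c\ni a_{\beta(x)}$ such that
$$|\mu_x(\{v_x\})|>2r,\qquad|\mu_x|\big(\hat c\setminus q^{-1}(a_{\beta(x)})\big)<r.$$
One pair $r,c$ works for a nonmeager set of points $x$. By the Banach category theorem, there are a nonempty open set $U$ and a set $N\subset U$ of such points which is nonmeager in every nonempty open subset of $U$. We may assume that $f$ is Lipschitz on $U$, so that the $\mu_x$, for $x\in N$, are bounded in norm.

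For $x\in N$ and $C\subset2^\omega$ put
$$\ell_x(y)=f(x)+\mu_x(y-x),\qquad N_C=\{x\in N:a_{\beta(x)}\in C\}.$$
Thus $\ell_x\le f$, with equality at $x$. The next claim says that an answer to the question "is the code in $C$?" stabilizes once it is given densely often.

**Claim 3.** *Suppose that $C$ is closed and $N_C$ is dense in an open set $W\subset U$. For each $y\in W$ there is $\varepsilon>0$ such that $\ell_x(y)\le f(y)-\varepsilon$ for all $x\in N\setminus N_C$. In particular, $N\cap W\subset N_C$.*

*Proof.* Let $W$ contain the closed ball of radius $\delta>0$ about $y$, and let $x\in N\setminus N_C$. Choose a clopen neighborhood $V\subset q^{-1}(c\setminus C)$ of $v_x$ with $|\mu_x(V)|>2r$. Let $u=\pm\delta1_V$, with the sign chosen so that $\mu_x(u)>2\delta r$.

If $z\in N_C$, then $V$ misses the fiber over $a_{\beta(z)}$, so $|\mu_z(u)|<\delta r$. Hence $\ell_z(y+u)\le f(y)+\delta r$. Letting $z$ tend to $y+u$ within $N_C$, we get $f(y+u)\le f(y)+\delta r$. Therefore
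$$\ell_x(y)=\ell_x(y+u)-\mu_x(u)\le f(y+u)-2\delta r\le f(y)-\delta r.$$
For the last assertion, note that $\ell_y(y)=f(y)$ when $y\in N$. ∎

Since $\{x\in N:\beta(x)\le\gamma\}$ is meager for every $\gamma<\omega_1$, we also have:

$(**)$ Given $\gamma$ and closed sets as in $(*)$, every nonempty open subset of $U$ has a nonempty open subset in which $N_C$ is dense, for one of these closed sets $C$.

*The contradiction in Case A.* Fix a base $\mathcal W$ for $U$ consisting of at most $\aleph_1$ nonempty sets. Say that $W\in\mathcal W$ *sends $\alpha$ to $n$* if $\alpha<\beta(x)$ and $e_{\beta(x)}(\alpha)=n$ for all $x\in N\cap W$. Apply $(**)$ and Claim 3 to the sets $C_\sigma$ with $\sigma\in T_{\alpha+1}$. It follows that, for each $\alpha$, every member of $\mathcal W$ has a subset in $\mathcal W$ which sends $\alpha$ to some number. Put
$$S(W,n)=\{\alpha:\text{some }W'\subset W\text{ in }\mathcal W\text{ sends }\alpha\text{ to }n\}.$$

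For all $W$ and $m$ there is $n\ge m$ with $S(W,n)$ uncountable. If not, choose $m+1$ countable ordinals outside $\bigcup_{n\ge m}S(W,n)$ and shrink $W$ until it sends each of them to a number. All these numbers are below $m$. For a point $x\in N$ of the resulting set, this contradicts the injectivity of $e_{\beta(x)}$.

There are at most $\aleph_1$ uncountable sets $S(W,n)$, so we can recursively choose pairwise disjoint countably infinite subsets of them. Hence some function $\pi:\omega_1\to\omega$ is unbounded on each of them. Define $h_\beta\in\omega^\omega$ by $h_\beta(e_\beta(\alpha))=\pi(\alpha)$ for $\alpha<\beta$, with value $0$ off the range of $e_\beta$.

As $\mathfrak b>\omega_1$, one function $h$ eventually dominates every $h_\beta$. So for some $m$ the set
$$N'=\{x\in N:h_{\beta(x)}(n)\le h(n)\text{ for all }n\ge m\}$$
is nonmeager, and hence dense in some $W\in\mathcal W$. Choose $n\ge m$ with $S(W,n)$ uncountable, then $\alpha\in S(W,n)$ with $\pi(\alpha)>h(n)$, and then $W'\subset W$ sending $\alpha$ to $n$. Any $x\in N'\cap W'$ satisfies $h_{\beta(x)}(n)=\pi(\alpha)>h(n)$, a contradiction.

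*The contradiction in Case B.* Write $\alpha\prec_k\beta$ if either $\alpha=\beta$, or $\alpha\in H(\beta)$ and $\Delta(a_\alpha,a_\beta)\ge k$. In this situation $\alpha^j\in\hat d\cap Z^j_\beta$ for both $j<2$, where $d$ is the cylinder determined by $a_\beta\restriction k$.

**Claim 4.** *Let $Y$ be second countable and $R\subset\omega_1^n\times Y$. There is a countable $D\subset R$ such that, for every $(\vec\beta,w)\in R$, every $k<\omega$ and every open $O\ni w$, some $(\vec\alpha,w')\in D$ satisfies $w'\in O$ and $\alpha_i\prec_k\beta_i$ for all $i<n$.*

*Proof.* We use induction on $n$, the case $n=0$ being clear. Identifying $\beta$ with $a_\beta$, choose a countable $D_0\subset R$ dense in the topology inherited from $(2^\omega)^n\times Y$. Let $\gamma<\omega_1$ exceed all ordinals occurring in $D_0$.

For $O$ in a countable base of $Y$ and $\vec\sigma\in T_\gamma^n$, choose $h_{O,\vec\sigma}\in\omega^\omega$ with the following property. Whenever $\vec s\in(2^k)^n$ and some $(\vec\alpha,w')\in D_0$ has $w'\in O$ and $a_{\alpha_i}\restriction k=s_i$ for all $i$, one such element also has $\sigma_i(\alpha_i)\le h_{O,\vec\sigma}(k)$ for all $i$. This is possible because $(2^k)^n$ is finite.

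These countably many functions are eventually dominated by a single function. So there is a countable $\delta\ge\gamma$ such that $g_\delta$ exceeds each of them infinitely often.

Suppose that $(\vec\beta,w)\in R$ has all $\beta_i\ge\delta$, and let $k$ and a basic $O\ni w$ be given. Put $\sigma_i=e_{\beta_i}\restriction\gamma$. There is $l\ge k$ such that $h_{O,\vec\sigma}(l)<g_\delta(l)\le g_{\beta_i}(l)$ for all $i$. By the density of $D_0$, some $(\vec\alpha,w')\in D_0$ with $w'\in O$ satisfies, for all $i$,
$$\Delta(a_{\alpha_i},a_{\beta_i})\ge l,\qquad e_{\beta_i}(\alpha_i)\le h_{O,\vec\sigma}(l)<g_{\beta_i}(l).$$
Since $g_{\beta_i}$ is increasing, $\alpha_i\prec_k\beta_i$.

Every remaining member of $R$ has $\beta_i=\xi$ for some $i<n$ and $\xi<\delta$. Apply the induction hypothesis for each of these countably many pairs $(i,\xi)$, and add the resulting sets to $D_0$. ∎

**Claim 5.** *Let $M$ be a closed ball about $0$ in $C(K)^*$, with the weak\* topology. Every subset $F$ of $M\times\mathbb R$ is separable.*

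*Proof.* Let $M_0$ consist of the positive measures in $M$ with no atoms at split points. Taking images under $q$ is a continuous, hence closed, map from the compact set of positive measures in $M$ to a compact metrizable space. The set $M_0$ is the full preimage of its image, and the map is injective on it by Claim 1(b). So the map is a homeomorphism on $M_0$, and $M_0$ is second countable.

Let $Y_n=M_0\times M_0\times\mathbb R^{2n}\times\mathbb R$. Say that $(\vec\beta,\nu,\nu',\vec r,b)\in\omega_1^n\times Y_n$ *represents* the point
$$\Big(\nu-\nu'+\sum_{i<n,\,j<2}r_{ij}\,\delta_{\beta_i^j},\ b\Big),$$
where $\delta_v$ is the unit mass at $v$. Let $R_{nm}$ consist of the tuples representing a point at norm distance less than $1/m$ from $F$. Each point of $F$ is within $1/m$ of a point represented in some $R_{nm}$: separate its atoms at split points, keep finitely many of them, and take the Jordan decomposition of the part without such atoms.

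Take $D_{nm}\subset R_{nm}$ as in Claim 4. By Claim 1(a) and the remark defining $\prec_k$, the points represented in $D_{nm}$ are weak\* dense among those represented in $R_{nm}$. For each member of each $D_{nm}$, choose a point of $F$ within $1/m$ of the point it represents. This gives a countable $F_0\subset F$. For every $m$, each point of $F$ is within $2/m$ in norm of the weak\* closure of $F_0$. So it belongs to that closure. ∎

Apply Claim 5 to $\{(\mu_x,\ell_x(0)):x\in N\}$. We obtain a countable $N_0\subset N$ such that
$$\sup_{x\in N_0}\ell_x(y)=f(y)\quad\text{for all }y\in N.$$
Let $\gamma<\omega_1$ bound the ordinals $\beta(x)$ for $x\in N_0$. By $(**)$ there are a nonempty open $W\subset U$ and a closed set $C$ such that $N_C$ is dense in $W$ and disjoint from $N_0$. For $y\in N\cap W$, Claim 3 now gives $\sup_{x\in N_0}\ell_x(y)<f(y)$. This contradiction completes the proof of Theorem 1. ∎

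By a theorem of Fosgerau, a Banach space with a Lipschitz, Gâteaux differentiable bump function has a weak\* fragmentable dual (see [Kor]). This gives the following.

**Corollary.** *There is in ZFC a weak Asplund space with no Lipschitz, Gâteaux differentiable bump function.*

The Baire space in the next proof is a variant of that of Frankiewicz and Kunen [FK], and its use is in the spirit of [Kal2] and [Tod2]. The new point is that Theorem 1 supplies the weak Asplund space without further hypotheses.

**Fact 3.** *(a)* [GJM] *An ideal $I$ is precipitous if and only if Empty has no winning strategy in the following game. Empty and Nonempty, with Empty moving first, alternately choose a decreasing sequence of sets outside $I$. Empty wins if the intersection is empty.*

*(b)* [Oxt] *A space is Baire if and only if Empty has no winning strategy in the same game played with nonempty open sets.*

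*(c)* (Woodin, improving [FMS]; see [Lar]) *If $\delta$ is a Woodin cardinal, then $\mathrm{Coll}(\omega_1,{<}\delta)$ forces that the nonstationary ideal on $\omega_1$ is precipitous.*

**Proof of Theorem 2.** Under either hypothesis there are a $\sigma$-closed forcing $\mathbb P$, possibly trivial, and a name $\dot I$ for a precipitous ideal on $\omega_1$. Let $Q$ consist of the pairs $s=(p,\dot S)$, where $\dot S$ is a nice name for a subset of $\omega_1$ and $p\Vdash\dot S\notin\dot I$. Put $(p',\dot S')\le(p,\dot S)$ if $p'\le p$ and $p'\Vdash\dot S'\subset\dot S$.

Each $s=(p,\dot S)$ determines an ideal
$$I_s=\{E\subset\omega_1:p\Vdash\check E\cap\dot S\in\dot I\}.$$
If $s'\le s$, then $I_s\subset I_{s'}$. If $E\notin I_s$, then some $(p',\dot S')\le s$ has $p'\Vdash\dot S'\subset\check E$.

Give $Q$ the discrete topology. Let $B\subset Q^\omega$ consist of the descending sequences $\langle(p_n,\dot S_n):n<\omega\rangle$ for which there are $\beta<\omega_1$ and a common lower bound of the $p_n$ forcing $\beta\in\bigcap_n\dot S_n$. Every finite descending sequence extends to an eventually constant member of $B$.

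We check that $B$ is Baire. Otherwise Empty has a winning strategy $\tau$ on $B$, and we may take the moves to be finite descending sequences of increasing length. Let $G\subset\mathbb P$ be generic and contain the last condition of the first move of $\tau$.

In $V[G]$, Empty plays the game of Fact 3(a) by maintaining a position consistent with $\tau$ whose last entry $(p,\dot S)$ has $p\in G$. Her move is $\dot S^G$. If Nonempty answers with $(\dot S')^G$, choose $p'\in G$ with $(p',\dot S')\le(p,\dot S)$ in $Q$. Consider the replies of $\tau$ to the moves which append $(p'',\dot S')$, for $p''\le p'$. Their last conditions are dense below $p'$, so one of them lies in $G$, and Empty uses that reply.

By Fact 3(a), some play defeats this strategy. The associated play against $\tau$ lies in $V$ by $\sigma$-closure, and a condition in $G$ witnesses that its outcome belongs to $B$. This contradicts the choice of $\tau$.

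For $b=\langle s_n:n<\omega\rangle\in B$ let
$$\varphi(b)=\bigcap_nK(I_{s_n}).$$
The compact sets on the right decrease, and they are nonempty by Claim 2. So $\varphi$ is an usco.

Suppose that a clopen set $V$ meets $K(I_s)$. Then $E=\{\beta:\beta^0,\beta^1\in V\}\notin I_s$. Hence some $s'\le s$ has $\omega_1\setminus E\in I_{s'}$, which gives $K(I_{s'})\subset V$. Thus, whenever $O\subset B$ is open and $\varphi(O)$ meets an open set, $\varphi$ maps a nonempty open subset of $O$ into that set. This is the standard criterion for minimality [Fab, Section 3.1].

Finally, for each $n$ consider the set of $b\in B$ such that $p_m\Vdash\dot S_m\subset E(I_{s_n})$ for some $m\ge n$. It is open, and it is dense by Claim 2. If $b$ belongs to all these sets and $\beta$ witnesses $b\in B$, then $\beta\in E(I_{s_n})$ for every $n$. So $\beta^0,\beta^1\in\varphi(b)$. The minimal usco $\varphi$ therefore has at least two values at each point of a residual subset of the Baire space $B$, and $K$ is not in Stegall's class. ∎

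Case B suggests a special case of Problem 2.

**Question.** *Does $\mathfrak b=\omega_1$ alone imply that there is a weak Asplund space whose dual is not in Stegall's class?*
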